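\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\1{\mathbf 1}
\def\Tr{\operatorname{Tr}}

\begin{document}

\title{A necessary and sufficient condition for Brillinger mixing of determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary determinantal point process with a real continuous kernel $C$ is shown to be Brillinger mixing if and only if the Fourier transform of $|C|$ belongs to $L^p$ for every $p\in[2,\infty)$. At each even order $k$, the total variation of the reduced factorial cumulant measure is comparable to $\|\F(|C|)\|_k^k$, with constants depending only on $k$. Brillinger mixing had been stated in the literature for all such kernels. That statement fails in every dimension. For $d\ge2$ it fails for every radial kernel giving a hyperuniform process, and in particular for the most repulsive determinantal point process.
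\end{abstract}

\section{Introduction}

Since the work of Macchi \cite{Ma}, determinantal point processes (DPPs) have become a standard way to describe repulsion between random points. Their probabilistic theory is surveyed in \cite{So00}, and their use in spatial statistics is developed in \cite{LMR}. A stationary model is specified by a single function $C$, the kernel, and one would like to read the mixing properties of the process from this function.

This paper deals with Brillinger mixing, which requires the reduced factorial cumulant measure of each order $k\ge2$ to have a finite total variation $V_k$. It is a classical hypothesis for central limit theorems \cite{Jo} and is still used in recent work \cite{MBL}. Biscio and Lavancier \cite[Theorem 3.2]{BL} stated that it holds for every stationary DPP with a real, continuous and square integrable kernel, and this statement has been used since, for instance in \cite{BC}. Heinrich \cite{He} proved the stronger property $V_k\le a^kk!$ under the additional assumption $C\in L^1(\R^d)$. Rapidly decreasing kernels are also covered by the theory of \cite{BYY}. These last two works leave out the sine kernel and the other slowly decreasing kernels that give the strongest repulsion.

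We prove that, for the kernels considered in \cite{BL},
\begin{equation}\label{crit}
DPP(C)\text{ is Brillinger mixing}\iff \F(|C|)\in L^p(\R^d)\ \text{ for all }p\in[2,\infty),
\end{equation}
where $\F$ is the Fourier transform. The condition is not automatic, so the theorem of \cite{BL} is false as stated and \eqref{crit} gives its exact range of validity. Sufficiency is elementary, and the work lies in the necessity. The cumulant density of order $k$ is a sum of $(k-1)!$ oscillating cyclic products, which could in principle cancel. We show that for even $k$ this costs at most a constant factor in $L^1$ norm, whatever the kernel. This follows from a dimension-free inequality for real symmetric matrices, which to our knowledge is new.

The criterion decides the question for the Bessel-type family of \cite{BLrep}, where the threshold is the critical Bochner--Riesz index $(d-1)/2$. It shows that, for $d\ge2$, a radial kernel cannot give a process that is both hyperuniform and Brillinger mixing. It also holds for some kernels that belong to no $L^p$ with $p<2$.

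Section~\ref{prelim} fixes the notation and gives the upper bounds. Section~\ref{main} contains the main theorem and Section~\ref{appli} its applications. The matrix inequality is proved in Section~\ref{proof}.

\section{Preliminaries}\label{prelim}

\subsection{Determinantal point processes}

We write $\F(h)(t)=\int h(x)e^{2i\pi x\cdot t}dx$, extended to $L^2(\R^d)$ in the usual way, and we work under the assumption of \cite{BL}.

\medskip\noindent
\textbf{Condition $\K(\rho)$.} The function $C:\R^d\to\R$ is even, continuous and square integrable, $C(0)=\rho>0$, and $0\le\F(C)\le1$.

\medskip\noindent
Under this condition there is a stationary point process $DPP(C)$ with joint intensities
\[
\rho^{(k)}(x_1,\dots,x_k)=\det\big(C(x_i-x_j)\big)_{1\le i,j\le k},\qquad k\ge1,
\]
see \cite{LMR}. The variance of its number of points in a cube, divided by the volume, tends to
\begin{equation}\label{hyper}
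\rho-\int C^2=\int\F(C)\,(1-\F(C))
\end{equation}
as the cube grows. The process is called \emph{hyperuniform} when this limit is zero.

\subsection{Cumulant densities and Brillinger mixing}

The factorial cumulant densities $c_{[k]}$ are determined recursively by requiring that $\rho^{(k)}(x_1,\dots,x_k)$ be the sum, over the partitions of $\{1,\dots,k\}$, of the products $\prod_B c_{[|B|]}((x_i)_{i\in B})$ over the blocks $B$. Decomposing the permutations in the determinant into cycles gives the known formula \cite{So00,He}
\begin{equation}\label{cum}
c_{[k]}(x_1,\dots,x_k)=(-1)^{k-1}\sum_\pi\prod_{i=1}^kC(x_i-x_{\pi(i)}),
\end{equation}
where $\pi$ runs over the $(k-1)!$ cyclic permutations of length $k$. The reduced factorial cumulant measure $\gamma^{red}_{[k]}$ has density $u\mapsto c_{[k]}(u,0)$ on $\R^{d(k-1)}$.

\begin{definition}
For $k\ge2$, let $V_k=\int_{\R^{d(k-1)}}|c_{[k]}(u,0)|\,du$ be the total variation of $\gamma^{red}_{[k]}$. The process is Brillinger mixing if $V_k<\infty$ for all $k\ge2$.
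\end{definition}

For an even non-negative function $A\in L^2(\R^d)$, put
\[
T_k(A)=\int_{\R^{d(k-1)}}A(u_1)A(u_2-u_1)\cdots A(u_{k-1}-u_{k-2})A(u_{k-1})\,du\in[0,\infty].
\]
By \eqref{cum},
\begin{equation}\label{upper}
V_k\le(k-1)!\,T_k(|C|),
\end{equation}
with equality for $k=2$ and $k=3$.

\begin{lemma}\label{fourier}
For $k\ge2$ we have $T_k(A)\le\|A\|_{k/(k-1)}^k$ and $T_k(A)\le\|\F(A)\|_k^k$. The second inequality is an equality when $k$ is even.
\end{lemma}

\begin{proof}
The first bound is Young's inequality. Let $A_R(x)=A(x)e^{-\pi|x|^2/R^2}$, which is in $L^1\cap L^2$. Fourier inversion gives $T_k(A_R)=\int\F(A_R)^k$, and $T_k(A_R)$ increases to $T_k(A)$ as $R\to\infty$. The real function $\F(A_R)$ is the convolution of $\F(A)$ with a probability density, so $\|\F(A_R)\|_k\le\|\F(A)\|_k$. This proves the second bound. Since $\F(A_R)\to\F(A)$ in $L^2$, Fatou's lemma along a subsequence gives the reverse inequality for even $k$.
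\end{proof}

\section{Main result}\label{main}

We first state the inequality that rules out cancellation in \eqref{cum}. Let $E$ be a finite set and $W:E\times E\to\R$ a symmetric matrix. Write $A(x,y)=|W(x,y)|$. For $k\geq 3$, $x\in E^k$ and an undirected Hamiltonian cycle $\tau$ on $\{1,\dots,k\}$, set
\[
W_\tau(x)=\prod_{\{i,j\}\in\tau}W(x_i,x_j),\qquad A_\tau(x)=|W_\tau(x)|,\qquad \Sigma(x)=\sum_\tau W_\tau(x).
\]
For every $\tau$ we have $\sum_xA_\tau(x)=\Tr(A^k)$.

\begin{proposition}\label{key}
For each even $k\ge4$ there is a constant $\kappa_k>0$ such that, for every finite set $E$ and every real symmetric matrix $W$ on $E$,
\[
\sum_{x\in E^k}|\Sigma(x)|\ge\kappa_k\Tr(A^k).
\]
\end{proposition}

The proof is given in Section~\ref{proof}. The symmetry of $W$ matters: for the antisymmetric Cauchy kernel $1/(x-y)$, a classical identity says that the sum over all cyclic permutations vanishes for every $k\ge3$.

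\begin{theorem}\label{thm}
Let $C$ satisfy $\K(\rho)$. For every even $k\ge2$,
\begin{equation}\label{twosided}
\kappa_k\,\|\F(|C|)\|_k^k\le V_k\le(k-1)!\,\|\F(|C|)\|_k^k,
\end{equation}
where $\kappa_k>0$ depends only on $k$. The upper bound also holds for odd $k$. Consequently, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $DPP(C)$ is Brillinger mixing;
\item $\F(|C|)\in L^p(\R^d)$ for all $p\in[2,\infty)$;
\item $T_k(|C|)<\infty$ for all $k\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{upper} and Lemma~\ref{fourier}, and for $k=2$ we can take $\kappa_2=1$.

Let $k\ge4$ be even and $D=[0,R]^d$. Apply Proposition~\ref{key} to a regular grid $E\subset D$ and to $W(x,y)=C(x-y)$, for which $|c_{[k]}|=2|\Sigma|$. Since $C$ is continuous, letting the mesh tend to zero gives
\[
R^dV_k\ge\int_{D^k}|c_{[k]}(x)|\,dx\ge\kappa_k\int_{D^k}|C(x_1-x_2)\cdots C(x_k-x_1)|\,dx .
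\]
Put $u_i=x_i-x_k$. The last integral, divided by $R^d$, is the integral defining $T_k(|C|)$ with the additional factor $R^{-d}|D\cap\bigcap_{i<k}(D-u_i)|$. This factor tends to $1$ as $R\to\infty$. By Fatou's lemma $V_k\ge\kappa_kT_k(|C|)$, and Lemma~\ref{fourier} gives \eqref{twosided}.

Since $L^2\cap L^k\subset L^p$ for $2\le p\le k$, (i) implies (ii). Lemma~\ref{fourier} shows that (ii) implies (iii), and \eqref{upper} that (iii) implies (i).
\end{proof}

\begin{corollary}\label{cor}
Let $C$ satisfy $\K(\rho)$.
\begin{enumerate}[label=(\alph*)]
\item If $C\in L^{k/(k-1)}$, then $V_k<\infty$. Hence $DPP(C)$ is Brillinger mixing if $C\in L^p$ for all $p>1$.
\item If $V_k<\infty$ for an even $k$, then $V_j<\infty$ for all $2\le j\le k$, and
\[
\int_{|x|\le R}|C(x)|\,dx=O(R^{d/k}),\qquad R\to\infty.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{upper} and Lemma~\ref{fourier}. In (b) we have $\F(|C|)\in L^2\cap L^k$, which gives the first claim. By Plancherel's theorem and H\"older's inequality,
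\[
\int|C(x)|e^{-\pi|x|^2/R^2}dx=\int\F(|C|)(t)\,R^de^{-\pi R^2|t|^2}dt\le R^{d/k}\|\F(|C|)\|_k,
\]
which gives the second.
\end{proof}

The argument in the arXiv version of \cite{BL} correctly bounds the \emph{signed} mass $\int_{D^k}c_{[k]}$. It then uses the Hahn--Jordan theorem to assume that the positive or the negative part of $\gamma^{red}_{[k]}$ is finite. This step is not valid, because $\gamma^{red}_{[k]}$ is a priori defined only on bounded sets, and both parts can be infinite.

Our proof uses only \eqref{cum} and the fact that $C$ is real, even, continuous and in $L^2$. It therefore applies also to $\alpha$-determinantal processes with such a kernel and $\alpha\neq0$, whose cumulant densities are constant multiples of \eqref{cum}, see \cite{He}. We do not obtain an explicit value of $\kappa_k$, and we do not treat complex kernels. We also leave open whether $V_k$ is comparable to $T_k(|C|)$ for odd $k\ge5$, which does not affect the equivalence in Theorem~\ref{thm}.

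\section{Applications}\label{appli}

\subsection{Bessel-type kernels}

For kernels with an oscillating power decay, every order can be decided by a direct argument that does not use Proposition~\ref{key}.

\begin{proposition}\label{power}
Let $C$ satisfy $\K(\rho)$ and $C(x)=|x|^{-\beta}\{b\cos(\omega|x|+\theta)+o(1)\}$ as $|x|\to\infty$, with $b\ne0$ and $\beta,\omega>0$. For every $k\ge2$, $V_k$ is finite if and only if $k\beta>(k-1)d$.
\end{proposition}

\begin{proof}
If $k\beta>(k-1)d$, Corollary~\ref{cor}(a) applies.

For the converse, use Ramsey's theorem to choose $N$ such that every two-colouring of the pairs of an $N$-element set has a monochromatic subset of size $k$. Let $U_1,\dots,U_N$ be independent and uniform on $[0,1]^d$. As $R\to\infty$, each $\omega R|U_i-U_j|$ becomes uniformly distributed modulo $2\pi$. Hence there is $\varepsilon>0$ such that, for large $R$ and with probability at least $1/2$, all pairs $i\neq j$ satisfy
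\[
|U_i-U_j|\ge\varepsilon\quad\text{and}\quad|C(RU_i-RU_j)|\ge\varepsilon R^{-\beta}.
\]
Colour each pair by the sign of $C(RU_i-RU_j)$. On a monochromatic subset of size $k$, all terms of \eqref{cum} have the same sign, so $|c_{[k]}|\ge\varepsilon^kR^{-k\beta}$ there. By exchangeability,
\[
R^d\int_{|u_1|\ge\varepsilon R}|c_{[k]}(u,0)|\,du\ge\frac12\binom Nk^{-1}\varepsilon^kR^{dk-k\beta}.
\]
If $k\beta\le(k-1)d$, the integral on the left does not tend to zero, so $V_k=\infty$.
\end{proof}

The Bessel-type kernels of \cite{BLrep} are given by
\[
\F(C)(t)=a\,(1-|t|^2/r^2)^s\,\1_{\{|t|<r\}},\qquad 0<a\le1,\quad r>0,\quad s\ge0.
\]
Then $C(x)$ is a multiple of $J_{d/2+s}(2\pi r|x|)/|x|^{d/2+s}$, and Proposition~\ref{power} applies with $\beta=s+(d+1)/2$, see \cite[Chapter IV]{SW}. The case $a=1$, $s=0$ is the most repulsive DPP of \cite{BLrep}, which is one of the examples in \cite{BL}.

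\begin{corollary}
A Bessel-type DPP is Brillinger mixing if and only if $s\ge(d-1)/2$. For the most repulsive DPP, $V_k$ is finite for all $k$ when $d=1$, only for $k\le3$ when $d=2$, and only for $k=2$ when $d\ge3$.
\end{corollary}

\subsection{Radial kernels and hyperuniformity}

The failure for the most repulsive DPP is a case of a general obstruction.

\begin{corollary}
Let $d\ge2$ and let $C$ be a radial kernel satisfying $\K(\rho)$. If $V_6<\infty$, then $\F(C)$ has a version that is continuous on $\R^d\setminus\{0\}$. In particular, if $DPP(C)$ is hyperuniform, it is not Brillinger mixing.
\end{corollary}

\begin{proof}
Since $d/6<(d-1)/2$, Corollary~\ref{cor}(b) and a dyadic decomposition show that $|C(x)|(1+|x|)^{-(d-1)/2}$ is integrable. The mean $j(r)$ of $e^{2i\pi rv_1}$ over unit vectors $v$ satisfies $j(r)=O((1+r)^{-(d-1)/2})$, see \cite[Chapter IV]{SW}. As $C$ is radial,
\[
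\F(C\1_{\{|x|\le R\}})(t)=\int_{|x|\le R}C(x)\,j(|t||x|)\,dx .
\]
These continuous functions converge locally uniformly on $\R^d\setminus\{0\}$, and they converge to $\F(C)$ in $L^2$. This proves the first claim.

If the process is hyperuniform, \eqref{hyper} shows that $\F(C)$ takes only the values $0$ and $1$. A continuous version would be constant on the connected set $\R^d\setminus\{0\}$, contradicting $0<\int\F(C)=\rho<\infty$.
\end{proof}

\subsection{Two further examples}

\emph{Brillinger mixing can fail in every dimension, even when $\F(C)$ is continuous.} Let $R_j=2^{2^j}$ and
\[
\F(C)(t)=\tfrac12e^{-\pi|t|^2}\Big(1+\sum_{j\ge1}2^{-j}\cos(\pi R_j|t|^2)\Big).
\]
This kernel satisfies $\K(\rho)$ with $\rho=\int\F(C)$. The Fourier transform of $e^{-\pi|t|^2}\cos(\pi R|t|^2)$ is
\[
\psi_R(x)=(1+R^2)^{-d/4}e^{-\pi|x|^2/(1+R^2)}\cos\Big(\frac{\pi R|x|^2}{1+R^2}-\frac d2\arctan R\Big).
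\]
Thus $\|\psi_R\|_\infty\le R^{-d/2}$, $\|\psi_R\|_1=O(R^{d/2})$, and $\int_{|x|\le R}|\psi_R|\ge cR^{d/2}$ for some $c>0$ and all large $R$. Using the $L^1$ bound for the terms before the $j$th, the uniform bound for those after it, and $R_{j+1}=R_j^2$, we get
\[
2\int_{|x|\le R_j}|C|\ge c\,2^{-j}R_j^{d/2}-O(R_j^{d/4}).
\]
By Corollary~\ref{cor}(b), $V_4=\infty$.

\medskip
\emph{Brillinger mixing can hold although $C\notin L^p$ for every $p<2$.} Let $d=1$, $\varepsilon_j=1/(\sqrt j\log(j+2))$ and $M^2=\prod_{j\ge1}(1+\varepsilon_j^2)<\infty$. The sums $\sum\eta_j4^j$ with $\eta_j\in\{-1,0,1\}$ are distinct, so the Riesz products
\begin{align*}
f(t)&=\operatorname{Im}\prod_{j\ge1}\big(1+i\varepsilon_j\cos(2\pi4^jt)\big)=\sum_na_ne^{2i\pi nt},\\
Q(t)&=\prod_{j\ge1}\big(1+\varepsilon_j\cos(2\pi4^jt)\big)=\sum_nb_ne^{2i\pi nt}
\end{align*}
converge in $L^2(0,1)$. The sequence $(a_n)$ is real and even, $a_0=0$, $a_{4^j}=\varepsilon_j/2$, $|a_n|\le b_n$, $b_0=1$ and $|f|\le M$. For $|v|\le1$ we have $(1+\varepsilon_jv)^k\le e^{k\varepsilon_jv}\le\cosh(k\varepsilon_j)+v\sinh(k\varepsilon_j)$. Therefore $\int_0^1Q^k\le\prod_j\cosh(k\varepsilon_j)<\infty$.

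Let $\phi(x)=(1-2|x|)_+$, so that $0\le\F(\phi)\le1/2$, and set $C=\phi+M^{-1}\sum_na_n\phi(\cdot-n)$. Then $\F(C)=\F(\phi)(1+f/M)$, so $C$ satisfies $\K(1)$. It is in no $L^p$ with $p<2$, since $\sum\varepsilon_j^p=\infty$. On the other hand $|C|\le\sum_nb_n\phi(\cdot-n)$, and the Fourier transform $\F(\phi)Q$ of this majorant is in $L^k$ for all $k\ge2$. By Lemma~\ref{fourier}, condition (iii) of Theorem~\ref{thm} holds.

\subsection{Consequences for inference}

The general central limit theorem of \cite[Section 4.1]{BL} assumes Brillinger mixing, and Theorem~\ref{thm} identifies the DPPs that meet this assumption. They include the sine process and its product kernels $\prod_i\sin(\pi x_i)/(\pi x_i)$, by Corollary~\ref{cor}(a), although these kernels are not integrable. When the criterion fails, asymptotic normality may still hold but needs another argument. Such arguments are given in \cite{So02} for linear statistics, and in \cite{PDL} for local functionals under a decay condition that allows Bessel-type kernels.

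\section{Proof of Proposition~\ref{key}}\label{proof}

Write $k=2m\ge4$ and suppose that the proposition is false. By homogeneity, there are finite sets $E_n$ and real symmetric matrices $W_n$ such that
\begin{equation}\label{contra}
\Tr(A_n^k)=1,\qquad\sum_{x\in E_n^k}|\Sigma_n(x)|\longrightarrow0 .
\end{equation}
We drop the index $n$. Cancellation forces two different cycles to be large at the same points. From this we extract an edge along which a random path can be extended indefinitely. We then build a long such path with controlled signs, and find on it points where no cancellation occurs.

Three known devices are used. Walk counts are bounded through the entropy of a Markov chain, as in \cite{KR,Sz}. The path is extended by conditionally independent copies, as in \cite{ZY}. Spanning trees are compared through the tree distributions of \cite{CL}.

\subsection{Complement on orders of magnitude}

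A \emph{configuration} is a family $(X_0,\dots,X_N)$ of $E$-valued random variables, given for each $n$, with $N$ independent of $n$. We write $X_S=(X_i)_{i\in S}$. For non-negative random variables $U$ and $V$ we write
\begin{align*}
U\lesssim V&\quad\text{if}\quad\lim_{M\to\infty}\limsup_{n\to\infty}\P(U>MV)=0,\\
U\ll V&\quad\text{if}\quad\lim_{n\to\infty}\P(U>\varepsilon V)=0\ \text{ for all }\varepsilon>0,
\end{align*}
and $U\asymp V$ if $U\lesssim V\lesssim U$. In this section $O(1)$ means bounded in probability.

For a subfamily $U$ of a configuration, $p(U)$ denotes the mass function of $U$ evaluated at $U$. It is positive almost surely. For any function $q\ge0$ we have $\E[q(U)/p(U)]\le\sum_uq(u)$. Markov's inequality and \eqref{contra} then give
\begin{align}
q(U)&\lesssim p(U)&&\text{for every probability mass function }q,\label{gibbs}\\
|\Sigma(X_S)|&\ll p(X_S)&&\text{for every set }S\text{ of }k\text{ indices}.\label{small}
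\end{align}
Our goal is a configuration that violates \eqref{small}.

To \emph{refine} a configuration is to pass to a subsequence and condition on events of probability at least some fixed $\delta>0$. The new mass functions satisfy $p'\le p/\delta$, and $p(U)\lesssim p'(U)$ under the new law by \eqref{gibbs}. Hence all relations $\lesssim$ and $\ll$ between monomials in the quantities $p(X_S)$ and $A(X_i,X_j)$ survive a refinement, with $p$ recomputed for the new law. We use refinements in two ways.
\begin{itemize}
\item Given $U\ge0$ and $V>0$, we can arrange that $U\ll V$ or $U\gtrsim V$. Indeed, if the first fails, then $\P(U>\varepsilon V)\ge\varepsilon$ for some $\varepsilon>0$ along a subsequence, and we condition on this event.
\item We can arrange that all signs $s_{ij}=\operatorname{sgn}W(X_i,X_j)\in\{-1,0,1\}$ are deterministic and independent of $n$.
\end{itemize}

\subsection{Information and weights}

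The index $0$ serves as a root. For disjoint subfamilies $U,V,Z$ of $(X_1,\dots,X_N)$, set
\[
\iota(U;V\mid Z)=\frac{p(X_0,U,V,Z)\,p(X_0,Z)}{p(X_0,U,Z)\,p(X_0,V,Z)},
\]
omitting $Z$ when it is empty, and let $h_{ij}=\iota(X_i;X_j)$. The quantity $\iota$ is symmetric in $U$ and $V$. It satisfies $\iota\gtrsim1$ by \eqref{gibbs}, as well as the chain rule
\begin{equation}\label{chain}
\iota(U;V,V'\mid Z)=\iota(U;V\mid Z)\,\iota(U;V'\mid V,Z).
\end{equation}
In particular each factor on the right is $\lesssim$ the left side.

For a tree $\theta$ with vertex set $S\subset\{1,\dots,N\}$, put
\[
q_\theta=p(X_0)\prod_{i\in S}p(X_i\mid X_0)\prod_{\{i,j\}\in\theta}h_{ij}.
\]
This is the value at $(X_0,X_S)$ of a probability mass function, namely the one that is Markov on $\theta$ given the root and has the same marginals as $(X_0,X_i,X_j)$ for $\{i,j\}\in\theta$. Hence
\begin{equation}\label{tree}
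q_\theta\lesssim p(X_0,X_S).
\end{equation}

For distinct $i,j\ge1$ define the symmetric weights
\[
g_{0i}=\frac{A(X_0,X_i)}{\sqrt{p(X_0,X_i)}},\qquad
g_{ij}=A(X_i,X_j)\,\frac{\sqrt{p(X_0,X_i)\,p(X_0,X_j)}}{p(X_0,X_i,X_j)}.
\]
A \emph{walk} is a sequence $w=(0,w_1,\dots,w_r)$ with $w_l\ne0$ and $w_l\ne w_{l+1}$. The weight $g(\cdot)$ of a walk or a cycle is the product of the weights of its edges, counted with multiplicity. Let $\tau$ be a Hamiltonian cycle on $\{0\}\cup S$, and let $\tau^\circ$ be the path on $S$ obtained by deleting the root. The definitions give
\begin{equation}\label{factor}
A_\tau(X_0,X_S)=g(\tau)\,q_{\tau^\circ}.
\end{equation}

\begin{lemma}\label{walk}
In any configuration, $g(\tau)\lesssim1$ for every cycle $\tau$ of length $k$ through $0$, and $g(w)\lesssim1$ for every walk $w$ with $m$ steps.
\end{lemma}

\begin{proof}
Both claims follow if $G=g(w)g_{w_{k-1}0}\lesssim1$ for every walk $w$ with $k-1$ steps; for the second, go along the given walk and back. With $w_0=w_k=0$ we have
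\begin{equation}\label{G}
G=\prod_{l=0}^{k-1}A(X_{w_l},X_{w_{l+1}})\;
\frac{\prod_{l=2}^{k-2}p(X_0,X_{w_l})}{\prod_{l=1}^{k-2}p(X_0,X_{w_l},X_{w_{l+1}})}.
\end{equation}
Suppose first that $G>0$ almost surely. Let $Y=(Y_0,\dots,Y_{k-1})$ be such that $(Y_1,\dots,Y_{k-1})$ is a Markov chain given $Y_0$, and $(Y_0,Y_l,Y_{l+1})$ has the law of $(X_0,X_{w_l},X_{w_{l+1}})$ for $1\le l\le k-2$. Each factor in \eqref{G} has the same law as its analogue for $Y$, so Jensen's inequality gives
\[
\E\log G=\E\log\frac{A(Y_0,Y_1)\cdots A(Y_{k-1},Y_0)}{p(Y)}\le\log\Tr(A^k)=0 .
\]
In general, let $M>0$ and suppose that $\delta=\P(G>M)>0$. Use primes for the law conditioned on $\{G>M\}$. The above gives $\E'\log G'\le0$. Moreover $0\le\E'\log(p'(U)/p(U))\le\log(1/\delta)$ for every subfamily $U$. By \eqref{G},
\[
\log M\le\E'\log G\le(k-2)\log(1/\delta),
\]
that is, $\P(G>M)\le M^{-1/(k-2)}$.
\end{proof}

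\subsection{An edge that can be repeated}

\begin{lemma}\label{edge}
Along a subsequence, there is a configuration $(X_0,X_1,X_2)$ such that $g_{01}g_{12}^{m-1}\asymp1$. If $k=4$, it also satisfies $g_{02}g_{12}\asymp1$.
\end{lemma}

\begin{proof}
Fix a Hamiltonian cycle $\sigma$ on $k$ indices. Let $X$ have mass function $A_\sigma$, which is possible by \eqref{contra}. By \eqref{small}, we cannot have $A_\tau(X)\ll A_\sigma(X)$ for all $\tau\ne\sigma$. After a refinement there is thus $\tau\neq\sigma$ with
\begin{equation}\label{both}
A_\sigma(X)\gtrsim p(X),\qquad A_\tau(X)\gtrsim p(X).
\end{equation}

\emph{Choice of the root.} Take an edge $\{o,o'\}$ of $\sigma$ that is not in $\tau$. Let $\beta$ be a shortest path in $\tau$ between $o$ and $o'$, and let $y$ be an interior vertex of $\beta$. The $m$-step path of $\sigma$ starting with $o,o'$ and the one starting with $o',o$ together cover all vertices. Exchanging $o$ and $o'$ if necessary and relabelling, we may assume that $\sigma$ is the cycle $0,1,\dots,k-1$, that $\beta$ goes from $0$ to $1$ in at most $m$ steps, and that $y\in\{2,\dots,m\}$. By \eqref{tree}, \eqref{factor} and \eqref{both}, $g(\sigma)\gtrsim1$ and $g(\tau)\gtrsim1$.

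\emph{Costs.} In the rest of this proof, walks use only edges of $\sigma\cup\tau$. All these edges have positive weight. Let $\Gamma$ be the largest weight of such an edge not containing $0$, and let $z$ be an endpoint of an edge attaining it. Give each edge $e$ the cost $c(e)=\log(\Gamma/g_e)$, and put $D=m\log\Gamma$. Edges not containing $0$ have non-negative cost, and one such edge at $z$ has cost zero.

By Lemma~\ref{walk}, every $m$-step walk costs at least $D-O(1)$. So does every walk ending at $z$, uniformly in its length. Indeed, it can be extended along the edge of cost zero and then cut after $m$ steps, and this does not increase its cost.

Each of $\sigma$ and $\tau$ splits into two $m$-step walks from $0$ to the opposite vertex, which we call its halves. Each cycle costs at most $2D+O(1)$, so each half costs $D+O(1)$.

Consider one of the two cycles, and let $a$ be its vertex opposite to $0$. One of its halves passes through $z$. The part of this half up to $z$ costs at least $D-O(1)$, so the part from $z$ to $a$ costs $O(1)$. Any walk ending at $a$ can therefore be continued to $z$ at cost $O(1)$, and must cost at least $D-O(1)$. Thus each half is, up to $O(1)$, a cheapest walk to its endpoint. The same is then true of each initial segment of a half.

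\emph{Conclusion.} Both $\alpha=(0,1,\dots,y)$ and $\beta$ are initial segments of halves. Let $\beta'$ be the part of $\beta$ up to $y$. Comparing $\alpha$ with $\beta'$, and $\beta$ with the one-step walk $(0,1)$, we get
\[
c(0,1)+c(1,2)\le c(\alpha)\le c(\beta')+O(1)\le c(\beta)+O(1)\le c(0,1)+O(1).
\]
Hence $c(1,2)=O(1)$. Also $c(0,1)\le D+O(1)$, since this edge starts a half. So the $m$-step walk $(0,1,2,1,2,\dots)$ costs at most $D+O(1)$, which means that $g_{01}g_{12}^{m-1}\gtrsim1$. Lemma~\ref{walk} gives the opposite bound. If $k=4$, then $\beta=(0,2,1)$ is a half of $\tau$, so $g_{02}g_{12}\asymp1$.
\end{proof}

\subsection{A long path with controlled signs}

\begin{lemma}\label{path}
For every $j\ge2$ there are, along a subsequence, a configuration $(X_0,\dots,X_j)$ and a deterministic set $L\subset\{1,\dots,j-2\}$ with the following properties. Here $\Lambda=g_{12}>0$ and all indices are at most $j$.
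\begin{enumerate}[label=(\alph*)]
\item $g_{i,i+1}\asymp\Lambda$ for $i\ge1$, and $g_{0i}\asymp\Lambda^{1-m}$ for odd $i$. If $k=4$, the latter holds for all $i\ge1$.
\item $\iota(X_1,\dots,X_{i-1};X_{i+1}\mid X_i)\asymp1$ for $i\ge2$.
\item $h_{12}\lesssim h_{23}\lesssim\dots\lesssim h_{j-1,j}$.
\item For $i\geq1$ and $l\ge i+2$, we have $h_{il}\asymp h_{i,i+1}$ if $i\in L$, and $h_{il}\ll h_{i,i+1}$ if $i\notin L$.
\item The signs are deterministic, $s_{01}\neq0$, and $s_{i,i+1}=s_{12}\ne0$ for $i\ge1$. For $i\in L\cup\{0\}$ and $l>i$, the sign $s_{il}$ depends only on $i$ and on the parity of $l$.
\item For each odd $i\in L$, either $g_{il}\gtrsim\Lambda$ for all odd $l>i$, or $g_{il}\ll\Lambda$ for all odd $l>i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note a consequence of (b). By \eqref{chain}, $\iota(X_1,\dots,X_i;X_{i+1},\dots,X_j)$ is the product of $h_{i,i+1}$ and of factors that are $\lesssim$ the quantities in (b). Hence
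\begin{equation}\label{dp}
\iota(X_S;X_{S'})\lesssim h_{i,i+1}\qquad\text{if }S\subset\{1,\dots,i\},\ S'\subset\{i+1,\dots,j\}.
\end{equation}

We argue by induction on $j$. For $j=2$, take the configuration of Lemma~\ref{edge} and refine it to fix the signs.

Suppose that $(X_0,\dots,X_j)$ and $L$ are given, and let $Z=(X_0,X_L,X_j)$. Conditionally on $(X_0,\dots,X_j)$, draw $X_{j+1}$ from the conditional law of $X_{j-1}$ given $Z$. Then $X_{j-1}$ and $X_{j+1}$ are independent and identically distributed given $Z$. Every relation involving only $Z$ and $X_{j-1}$ therefore holds with $X_{j+1}$ in place of $X_{j-1}$. We call this \emph{transfer}.

\emph{Property (a).} Suppose that $j$ is odd or $k=4$. Transfer gives $g_{0j}g_{j,j+1}^{m-1}\asymp1$, whence $g_{j,j+1}\asymp\Lambda$. When $k=4$ it also gives $g_{0,j+1}g_{j,j+1}\asymp1$, so (a) holds.

Suppose now that $j$ is even and $m\ge3$. Then $g_{0,j-1}g_{j-1,j}^{m-1}\asymp1$, and $g_{0,j+1}g_{j,j+1}^{m-1}\asymp1$ by transfer. Lemma~\ref{walk}, applied to the walks $(0,j-1,j,j+1,j,j+1,\dots)$ and $(0,j+1,j,j-1,j,j-1,\dots)$, gives
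\[
g_{0,j-1}\,g_{j-1,j}\,g_{j,j+1}^{m-2}\lesssim1,\qquad
g_{0,j+1}\,g_{j,j+1}\,g_{j-1,j}^{m-2}\lesssim1 .
\]
Hence $g_{j,j+1}\asymp g_{j-1,j}\asymp\Lambda$ and $g_{0,j+1}\asymp\Lambda^{1-m}$.

\emph{Property (b).} By construction,
\[
\iota(X_1,\dots,X_{j-1};X_{j+1}\mid X_j)=\iota(X_L;X_{j+1}\mid X_j),
\]
which has the same law as $\iota(X_L;X_{j-1}\mid X_j)$. This equals $1$ if $L$ is empty. Otherwise let $i=\max L$. By \eqref{chain}, \eqref{dp} and (d),
\[
\iota(X_L;X_{j-1}\mid X_j)=\frac{\iota(X_L;X_{j-1},X_j)}{\iota(X_L;X_j)}\lesssim\frac{h_{i,i+1}}{h_{ij}}\asymp1 .
\]
So (b), and with it \eqref{dp}, holds for the extended configuration.

\emph{Property (d).} If $i\in L$, the relation $h_{i,j-1}\asymp h_{ij}$ transfers to $h_{i,j+1}\asymp h_{ij}\asymp h_{i,i+1}$. If $i\le j-2$ and $i\notin L$, then by \eqref{chain} and (b),
\[
h_{i,j+1}\lesssim h_{ij}\,\iota(X_i;X_{j+1}\mid X_j)\asymp h_{ij}\ll h_{i,i+1}.
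\]
The index $i=j-1$ is treated below.

\emph{Properties (e) and (f).} Transfer gives $s_{j,j+1}=s_{j-1,j}$, and $s_{i,j+1}=s_{i,j-1}$ for $i\in L\cup\{0\}$. If $i\in L$ and $j+1$ are both odd, the relation $g_{i,j-1}\gtrsim g_{j-1,j}$ or $g_{i,j-1}\ll g_{j-1,j}$ transfers too. Since $g_{j,j+1}\asymp\Lambda$, this extends (f) for $i$.

\emph{Refinements.} The variables $X_{j-1}$ and $X_{j+1}$ are exchangeable given $Z$, so the event $\{h_{j,j+1}\ge h_{j-1,j}\}$ has probability at least $1/2$. Conditioning on it gives (c). Next refine to fix the remaining signs. By \eqref{dp} we have $h_{j-1,j+1}\lesssim h_{j-1,j}$, so we can refine to make this relation either $\asymp$ or $\ll$. In the first case we add $j-1$ to $L$. Finally refine so that $g_{j-1,j+1}\gtrsim\Lambda$ or $g_{j-1,j+1}\ll\Lambda$. Now (a)--(f) hold for $j+1$.
\end{proof}

\subsection{End of the proof}

Apply Lemma~\ref{path} with $j=2k^2$. Call $i$ \emph{heavy} if it is odd, belongs to $L$, and satisfies the first alternative in (f). Consider the $2k$ disjoint blocks
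\[
\{rk+1,\dots,rk+k-1\},\qquad0\le r<2k .
\]
Each block has $k-1$ elements, and its first and last elements are odd.

For a set $S=\{i_1<\dots<i_{k-1}\}$, let $\sigma$ be the cycle $0,i_1,\dots,i_{k-1}$ and write $p=p(X_0,X_S)$. Suppose that $S$ is a block or consists of heavy indices. We claim that
\begin{equation}\label{typical}
A_\sigma(X_0,X_S)\gtrsim p .
\end{equation}
Indeed, by \eqref{dp} and (d),
\[
\iota(X_{i_1},\dots,X_{i_l};X_{i_{l+1}})\lesssim h_{i_l,i_l+1}\asymp h_{i_l,i_{l+1}} .
\]
Multiplying over $l$ gives $p\lesssim q_{\sigma^\circ}$. By (a) and (f), $g(\sigma)\gtrsim\Lambda^{2-2m}\Lambda^{k-2}=1$. Now \eqref{factor} gives \eqref{typical}.

\medskip
\emph{Case 1: every block contains a heavy index.} Among these $2k$ indices, choose a set $S$ of size $k-1$ on which the non-zero sign $s_{i,i+2}$ takes a single value $s$. By (e), $s_{il}=s$ for all distinct $i,l\in S$, and $s_{0i}=s_{01}$ for all $i\in S$. Every $W_\tau(X_0,X_S)$ then has the sign $s_{01}^2s^{k-2}=1$. Therefore $\Sigma(X_0,X_S)\ge A_\sigma(X_0,X_S)\gtrsim p$, contradicting \eqref{small}.

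\medskip
\emph{Case 2: some block $S$ contains no heavy index.} Refine so that every Hamiltonian cycle $\tau$ on $\{0\}\cup S$ satisfies $A_\tau\ll p$ or $A_\tau\gtrsim p$. We show that $W_\tau>0$ for every cycle of the second kind. For such a cycle, \eqref{tree}, \eqref{factor} and Lemma~\ref{walk} force
\begin{equation}\label{tight}
g(\tau)\asymp1,\qquad q_{\tau^\circ}\asymp p .
\end{equation}

Let $\{i,l\}$ be an edge of $\tau^\circ$ with $i<l$. Deleting it splits $\tau^\circ$ into two components, and some pair $\{r,r+1\}$ with $i\le r<l$ has one element in each. Adding this pair produces a tree $\theta$ with $q_\theta=q_{\tau^\circ}h_{r,r+1}/h_{il}$. By \eqref{tree}, \eqref{tight} and (c),
\[
h_{il}\gtrsim h_{r,r+1}\gtrsim h_{i,i+1}.
\]
In view of (d), either $l=i+1$ or $i\in L$. By (e) and (f), and since $i$ is not heavy, it follows that
\begin{equation}\label{edges}
s_{il}=s_{12}\ \text{ if }l-i\text{ is odd},\qquad g_{il}\ll\Lambda\ \text{ if }i\text{ and }l\text{ are both odd}.
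\end{equation}

We next bound all the weights, using (a) and Lemma~\ref{walk}. Let $i,l\in S$ be distinct.
\begin{itemize}
\item The walk $(0,i,i+1,i,i+1,\dots)$ gives $g_{0i}\lesssim\Lambda^{1-m}$.
\item If $i$ is odd, the walk $(0,i,l,i,l,\dots)$ gives $g_{il}\lesssim\Lambda$.
\item If $i$ and $l$ are both even, then $m\ge3$, since $S$ has $m-1$ even elements. The walk $(0,i-1,i,l,i,l,\dots)$ gives $g_{il}\lesssim\Lambda$.
\end{itemize}
If $\tau$ had an edge between two odd indices, these bounds and \eqref{edges} would give $g(\tau)\ll\Lambda^{2-2m}\Lambda^{k-2}=1$, contrary to \eqref{tight}. So $\tau$ has no such edge. Exactly half of its $2m$ vertices are odd, hence it alternates between odd and even indices, the root being even. By \eqref{edges} and (e), the sign of $W_\tau$ is $s_{01}^2s_{12}^{k-2}=1$.

Thus every term of $\Sigma(X_0,X_S)$ is positive or has modulus $\ll p$, and by \eqref{typical} the term of $\sigma$ is positive and $\gtrsim p$. Hence $|\Sigma(X_0,X_S)|\gtrsim p$, again contradicting \eqref{small}. This proves Proposition~\ref{key}. \qed

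\end{document}
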